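# The complexity of rational synthesis under imperfect information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study non-cooperative rational synthesis in concurrent games where the leader and the followers have a partial view of the state. The problem is known to be ExpTime-complete with one follower and undecidable with three. We show that it is undecidable with two followers, even for reachability objectives and with a single imperfectly informed agent. More generally, we determine its exact complexity for every architecture, that is, every preorder stating who is at least as informed as whom. The problem is decidable if and only if, after the removal of any one follower, the remaining agents form a chain with the leader at the bottom. It is then 2-ExpTime-complete for two followers, whose observations may be incomparable, and $(h+1)$-ExpTime-complete for three or more followers with $h$ levels of information. The algorithms rely on a zero-sum game in which one player certifies profitable deviations.

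## 1 Introduction

Reactive synthesis asks for a program that meets a specification whatever its environment does. It is usually phrased as a zero-sum game, and a winning strategy is the desired program. This view is too pessimistic when the environment consists of agents with goals of their own. The clients of a server, for instance, want to be served and have no interest in making the server fail.

*Rational synthesis* [13] assumes instead that these agents, the *followers*, answer the strategy of the system, the *leader*, with a Nash equilibrium. In the Non Cooperative Rational Synthesis Problem (NCRSP) [14], the leader must win in every such equilibrium. Its complexity under perfect information was studied in [8] for turn-based games and in [9] for concurrent games. In the latter work, Condurache, Oualhadj and Troquard reduce the problem to a zero-sum dialogue inspired by the suspect game [4]. One player builds a play, and the other points out deviations that prevent this play from being an equilibrium outcome. Each deviation is either put to the test or conceded and recorded.

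In practice, neither the server nor its clients see the whole state. Filiot, Gentilini and Raskin [11] showed that under imperfect information the NCRSP is ExpTime-complete with one follower and undecidable with three or more. They also obtained ExpTime-completeness for a fixed number of perfectly informed followers. Berthon et al. [2] used Strategy Logic to prove decidability when the agents are totally ordered by their information and the leader is the least informed. These results leave open the case of two followers. They also do not say whether the condition of [2] is necessary, or what the exact complexity is when it holds.

In this paper we answer these questions with a classification of all information architectures, in the spirit of the one known for distributed synthesis [12]. It holds for reachability and for parity objectives.

| Followers | Decidable exactly when | Complexity when decidable |
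|---|---|---|
| $1$ | always | ExpTime-complete [11] |
| $2$ | each is at least as informed as the leader | 2-ExpTime-complete |
| $\ge 3$ | they are totally ordered, and each is at least as informed as the leader | $(h+1)$-ExpTime-complete for $h$ levels among the followers |

Thus the condition of [2] is necessary with three or more followers, but not with two.

In Sections 3 and 4 we carry the dialogue of [9] over to imperfect information. Deviations are now certified on what the punishing agents see. The dialogue is hidden from the leader's strategy, a device also used in [5]. Section 5 gives matching upper and lower bounds. In Section 6 we show that a leader who knows more than some follower can spread a certificate over many histories, and that these histories can implement counters. Counting indistinguishable histories is an idea of Chatterjee and Doyen [7], whose three-player games are closely related to ours. In their setting, reachability remains decidable when the first player is perfectly informed.

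## 2 Preliminaries

### 2.1 Concurrent Game Structures

**Definition 1.** A *game structure* is a tuple $\mathcal G=(\mathsf{St},s_0,\mathsf{Agt},(\mathsf{Act}_i)_i,\mathsf{Tab},(\mathsf{obs}_i)_i)$. Here $\mathsf{St}$ is a finite set of states, $s_0$ is the initial state, and $\mathsf{Agt}=\{0,\dots,n\}$ with $n\ge1$. Agent $i$ has a finite set of actions $\mathsf{Act}_i$ and a surjective *observation* $\mathsf{obs}_i:\mathsf{St}\to O_i$. The transition table is $\mathsf{Tab}:\mathsf{St}\times\prod_i\mathsf{Act}_i\to\mathsf{St}$.

Agent 0 is the leader and the other agents are the followers. An agent is *perfectly informed* if his observation is injective, and *blind* if it is constant.

A *play* is a sequence $\rho=s_0\bar a_0s_1\bar a_1\cdots$ with $s_{t+1}=\mathsf{Tab}(s_t,\bar a_t)$. A *strategy* of Agent $i$ is a map $\sigma_i:O_i^+\to\mathsf{Act}_i$. The play $\rho$ is *compatible* with $\sigma_i$ if $\bar a_t[i]=\sigma_i(\mathsf{obs}_i(s_0)\cdots\mathsf{obs}_i(s_t))$ for all $t$. A profile of strategies has a unique compatible play, its *outcome*.

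**Remark 2.** Any agent can play a fixed sequence of actions. Hence the plays that Agent $i$ can obtain by deviating from a profile are exactly the plays compatible with the strategies of the other agents. They do not depend on $\mathsf{obs}_i$.

### 2.2 Payoff and Solution Concepts

Each agent has an objective $\mathsf{Obj}_i$, a set of plays on which he *wins*. A *reachability* objective asks to visit a target $T_i\subseteq\mathsf{St}$. A *parity* objective gives each state a priority and asks that the least priority seen infinitely often be even.

**Definition 3.** A profile is a *0-fixed Nash equilibrium* (0-NE) if no follower who loses on its outcome can win by changing his own strategy alone.

**Remark 4.** The number $n$ will be fixed. Recording the visited targets in the state, unobserved, turns reachability objectives into parity objectives in polynomial time. We therefore prove upper bounds for parity and lower bounds for reachability. The lower bounds also apply to turn-based games: split each round into $n+1$ moves and hide the pending choices from everybody.

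### 2.3 Rational synthesis

**Problem 5 (NCRSP).** Is there a strategy $\sigma_0$, called a *solution*, such that the leader wins on the outcome of every 0-NE in which he plays $\sigma_0$?

An observation *refines* another one if it determines it.

**Definition 6.** An *architecture* is a preorder $\preceq$ on $\mathsf{Agt}$. A game *conforms* to it if $\mathsf{obs}_j$ refines $\mathsf{obs}_i$ whenever $i\preceq j$. We write NCRSP($\preceq$) for Problem 5 restricted to such games.

The architecture is *nested* if, for every follower $i$, the set $\mathsf{Agt}\setminus\{i\}$ is totally preordered and has $0$ as a least element. Its *height* $h$ is $0$ if $n=1$, is $1$ if $n=2$, and is the number of equivalence classes of followers if $n\ge3$.

For $n=1$ every architecture is nested. For $n=2$ the condition says that $0\preceq1$ and $0\preceq2$. For $n\ge3$ it says that $\preceq$ is total and $0$ is least.

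**Theorem 7.** *Let $\preceq$ be an architecture. If it is nested and has height $h$, then NCRSP($\preceq$) is $(h+1)$-ExpTime-complete. Otherwise NCRSP($\preceq$) is undecidable. Both statements hold for reachability objectives and for parity objectives.*

**Example 8.** Follower 1 goes left or right. Then the leader and Follower 2 simultaneously choose a bit. The leader and Follower 1 win if the bits are equal, and Follower 2 never wins.

Suppose that the leader is perfectly informed and Follower 2 is blind. Playing $0$ on the left and $1$ on the right is a solution: whichever bit Follower 2 has chosen, Follower 1 has a winning move. Neither history guarantees him a win on its own, but the two together do. If the leader is blind, or if Follower 2 sees the first move, there is no solution.

## 3 Solution for Problem 5

In Sections 3 and 4 the game has parity objectives and conforms to a nested architecture with $n\ge2$. We use three classical facts.

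* **(F1)** A nondeterministic Büchi automaton with $m$ states has an equivalent deterministic parity automaton with $2^{O(m\log m)}$ states, computable in time polynomial in this bound and in the size of the alphabet [19].
* **(F2)** Parity games on countable graphs with finitely many priorities are positionally determined [10].
* **(F3)** Nonemptiness of alternating parity tree automata is decidable in exponential time [10, 17].

### 3.1 Construction of a two-player game

A *dialogue* $\mathcal H$ has a finite set of positions with priorities, some initial positions, and a finite transition table. Together with a strategy $\sigma_0$, it defines a parity game $\mathcal H[\sigma_0]$ of perfect information between Eve and Adam.

A configuration is a pair $(q,w)$, where $q$ is a position and $w\in O_0^+$. Adam chooses an initial position, and $w$ starts as $\mathsf{obs}_0(s_0)$. In each round the action $x=\sigma_0(w)$ is revealed, and then Adam, Eve and Adam move in turn. The table maps $q$, $x$ and these moves to a position $q'$ and an observation $o\in O_0$, which the leader *receives*. The next configuration is $(q',wo)$. Eve wins if the least priority seen infinitely often is even.

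**Lemma 9.** *One can decide in time exponential in the size of $\mathcal H$ whether Eve wins $\mathcal H[\sigma_0]$ for some $\sigma_0$.*

*Proof.* View $\sigma_0$ as an $\mathsf{Act}_0$-labelled tree with directions $O_0$. Then $\mathcal H[\sigma_0]$ is the acceptance game of an alternating parity automaton whose states are the positions and whose transitions have the form $\bigwedge\bigvee\bigwedge(o,q')$. Apply (F3). ∎

We next describe what a punishing agent sees. Let $\mathsf{obs}:\mathsf{St}\to O$ be an observation refining $\mathsf{obs}_0$. Write $o^\downarrow$ for the observation of the leader determined by $o\in O$, and let $o_0=\mathsf{obs}(s_0)$. For a finite set $B$, a *view* over $(B,O)$ is a word
$$(x_0,y_0,o_1)(x_1,y_1,o_2)\cdots\in(\mathsf{Act}_0\times B\times O)^\omega .$$
It *follows* $\sigma_0$ if $x_t=\sigma_0(o_0^\downarrow\cdots o_t^\downarrow)$ for all $t$. It follows $\beta:O^+\to B$ if $y_t=\beta(o_0\cdots o_t)$ for all $t$. With $\sigma_0$ fixed, $\beta$ *avoids* a set $X$ of views if no view following $\sigma_0$ and $\beta$ belongs to $X$.

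Let $M$ be a deterministic parity automaton for $X$. The *punishment game* $\mathcal P(M)$ is the following dialogue, whose positions are the states of $M$. In each round Adam chooses $y\in B$ and Eve chooses $o\in O$. The automaton reads $(x,y,o)$ and the leader receives $o^\downarrow$. Adam's strategies in $\mathcal P(M)[\sigma_0]$ are the maps $\beta$, and the winning ones are those that avoid $X$. A player *wins after* a finite view following $\sigma_0$ if he or she wins from the configuration reached by that view.

We now define the dialogue $\mathcal H$ associated with $\mathcal G$. Sections 3.2 and 3.3 treat $n=2$, and Section 3.4 treats $n\geq3$.

### 3.2 Transition function

Let $n=2$. For a follower $i$, write $i'=3-i$ for the other follower. The $i'$-*view* of a play is
$$\mathsf{view}_{i'}(\rho)=\big(\bar a_t[0],\ \bar a_t[i'],\ \mathsf{obs}_{i'}(s_{t+1})\big)_{t\ge0}.$$
Let $V_i=\{\mathsf{view}_{i'}(\rho)\mid\rho\in\mathsf{Obj}_i\}$. A Büchi automaton of polynomial size recognises $V_i$ by guessing $\rho$. Let $M_i$ be its determinisation.

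The dialogue $\mathcal H$ contains $\mathcal P(M_1)$, $\mathcal P(M_2)$, and *main positions* $(s,D,m_1,m_2,q)$. Here $s\in\mathsf{St}$, the set $D\subseteq\{1,2\}$ records the conceded deviations, $m_i$ is a state of $M_i$, and $q$ is a state of an automaton $M_0$ defined below. Initially $s=s_0$, $D=\emptyset$, and the automata are in their initial states. A round from a main position goes as follows.

1. Adam chooses actions for the two followers. With $x$, they form a profile $\bar a$.
2. For each follower $i$, Eve may *propose* an observation $o\in O_{i'}$. She thereby claims that $i$ cannot be punished once $i'$ has seen $o$.
3. Adam either *challenges* one proposal or *concedes* all of them.

If Adam challenges the proposal $o$ for $i$, then $M_i$ reads $(x,\bar a[i'],o)$ from $m_i$, the leader receives $o^\downarrow$, and the dialogue continues in $\mathcal P(M_i)$ forever.

Otherwise the state becomes $s'=\mathsf{Tab}(s,\bar a)$ and the leader receives $\mathsf{obs}_0(s')$. The followers for whom Eve made a proposal are added to $D$, which gives $D'$. Each $M_i$ reads $(x,\bar a[i'],\mathsf{obs}_{i'}(s'))$, and $M_0$ reads $(\bar a,D')$.

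### 3.3 Winning condition

If Adam never challenges, the dialogue produces a play $\rho$ compatible with $\sigma_0$, and $D$ has a limit $D_\infty$. We want Eve to win exactly when
$$\rho\in\mathsf{Obj}_0\quad\text{or}\quad\exists i\in\{1,2\}:\ \rho\notin\mathsf{Obj}_i\ \text{ and }\ \big(i\in D_\infty\text{ or }\mathsf{view}_{i'}(\rho)\in V_i\big).\tag{1}$$
A Büchi automaton of polynomial size reading the letters $(\bar a,D')$ recognises (1). It guesses which disjunct holds and simulates $\rho$, together with a second play in the last case. Let $M_0$ be its determinisation. A main position has the priority of its component $q$.

### 3.4 Transformations

Let $n\ge3$. Several followers must now coordinate each punishment. We merge them into a single player by removing one level of information at a time. This is the standard technique for hierarchical games [15], and we prove the form we need.

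Let $\mathsf{obs}:\mathsf{St}\to O$ refine $\mathsf{obs}':\mathsf{St}\to O'$, which itself refines $\mathsf{obs}_0$. Let $p:O\to O'$ be the induced map. Let $X$ be a set of views over $(A\times B,O)$, recognised by a deterministic parity automaton with states $Q$, initial state $q_0$ and transition function $\delta$.

Define a set $X'$ of views over $(A\times B^Q,O')$ as follows. The view $(x_t,(a_t,f_t),o'_{t+1})_t$ is in $X'$ if, for some choice of $o_{t+1}\in p^{-1}(o'_{t+1})$, the run
$$q_{t+1}=\delta\big(q_t,(x_t,(a_t,f_t(q_t)),o_{t+1})\big)$$
is accepting. A Büchi automaton with a number of states polynomial in $|Q|$ recognises $X'$.

**Lemma 10.** *Fix $\sigma_0$ and $\alpha:O'^+\to A$. There is $\beta:O^+\to B$ such that $(\alpha\circ p,\beta)$ avoids $X$ if and only if there is $\varphi:O'^+\to B^Q$ such that $(\alpha,\varphi)$ avoids $X'$.*

*Proof.* Consider the following parity game on $Q\times O'^+$. At $(q,w)$, Adam chooses $b\in B$ and then Eve chooses $o\in O$. The next vertex is
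$$\big(\delta(q,(\sigma_0(w^\downarrow),(\alpha(w),b),o)),\ w\,p(o)\big).$$
Eve wins if the resulting run is accepting. Adam's strategies from the initial vertex are the maps $\beta$, and $\beta$ wins iff $(\alpha\circ p,\beta)$ avoids $X$. His positional strategies are the maps $\varphi$, and $\varphi$ wins iff $(\alpha,\varphi)$ avoids $X'$. We conclude by (F2). ∎

Let $K_1\prec\dots\prec K_h$ be the classes of followers. We identify the observations of the members of $K_j$ with a single map $\mathsf{obs}^j:\mathsf{St}\to O^j$, and we put $B_j=\prod_{i\in K_j}\mathsf{Act}_i$.

For a set $L$ of followers, the intended losers, we define a set $X_L^h$ of views over $(B_1\times\dots\times B_h,O^h)$. The view $(x_t,\bar y_t,o_{t+1})_t$ is in $X_L^h$ if some play $\rho$, with $\bar a_t[0]=x_t$ and $\mathsf{obs}^h(s_t)=o_t$ for all $t$, satisfies one of the following.

* **(a)** All followers act as in $(\bar y_t)_t$, and either $\rho\in\mathsf{Obj}_0$ or some follower outside $L$ loses on $\rho$.
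* **(b)** For some $i\in L$, all followers other than $i$ act as in $(\bar y_t)_t$, and $\rho\in\mathsf{Obj}_i$.

A Büchi automaton of polynomial size recognises this set.

Put $C_h=B_h$. Suppose that $j>1$ and that $X^j_L$ is a set of views over $(B_1\times\dots\times B_{j-1}\times C_j,O^j)$. Determinise its automaton, with state set $Q_j$, and apply the transformation above with $A=B_1\times\dots\times B_{j-1}$, $B=C_j$ and $O'=O^{j-1}$. This gives $X_L^{j-1}$, with $C_{j-1}=B_{j-1}\times C_j^{Q_j}$.

Finally, let $M_L$ be a deterministic parity automaton for $X^1_L$. In the dialogue $\mathcal H$, Adam chooses $L$ and the players then play $\mathcal P(M_L)$.

## 4 Main Theorem

**Theorem 11.** *A strategy $\sigma_0$ is a solution for the NCRSP if and only if Eve wins $\mathcal H[\sigma_0]$.*

We fix $\sigma_0$ and first characterise solutions. For two followers we adapt the good deviation points of [9].

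**Definition 12.** Let $n=2$, let $\rho$ be compatible with $\sigma_0$, and let $v=\mathsf{view}_{i'}(\rho)=(x_t,y_t,o_{t+1})_t$. A pair $(t,o)$ with $o\in O_{i'}$ is a *good deviation point* for $i$ if Eve wins $\mathcal P(M_i)[\sigma_0]$ after the finite view
$$v_{t,o}=(x_0,y_0,o_1)\cdots(x_{t-1},y_{t-1},o_t)\,(x_t,y_t,o).$$
The play $\rho$ has a *good deviation* for $i$ if it has such a point or if $v\in V_i$.

The second alternative covers the deviations that $i'$ never notices.

**Lemma 13.** *Let $n=2$. Then $\sigma_0$ is a solution iff every play compatible with it is in $\mathsf{Obj}_0$ or has a good deviation for a follower who loses on it.*

*Proof.* By Remark 2, follower $i$ cannot win against $\sigma_0$ and $\sigma_{i'}$ iff $\sigma_{i'}$ avoids $V_i$. Hence a play $\rho$ compatible with $\sigma_0$ is the outcome of a 0-NE with $\sigma_0$ iff, for each follower $i$ who loses on $\rho$, some strategy of $i'$ compatible with $\rho$ avoids $V_i$. Indeed, the requirements for $i=1$ and $i=2$ concern different strategies, and a follower who has nobody to punish can replay his actions along $\rho$. It remains to show that such a strategy of $i'$ exists iff $\rho$ has no good deviation for $i$.

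Let $\beta$ be such a strategy. The view $v$ follows $\beta$, so $v\notin V_i$. Every $v_{t,o}$ also follows $\beta$, so Adam wins after it by playing $\beta$. Thus there is no good deviation.

Conversely, suppose there is no good deviation. By (F2), Adam wins after every $v_{t,o}$. Let $\beta$ play $y_t$ as long as the observations are $o_0\cdots o_t$. At the first observation $o\ne o_{t+1}$, let it switch to a strategy that wins after $v_{t,o}$. Then $\beta$ is compatible with $\rho$. A view following $\sigma_0$ and $\beta$ either equals $v$ or extends some $v_{t,o}$ according to a winning strategy of Adam. In both cases it is outside $V_i$. ∎

**Lemma 14.** *Let $n\ge3$. Then $\sigma_0$ is not a solution iff Adam wins $\mathcal P(M_L)[\sigma_0]$ for some $L$.*

*Proof.* A profile of the followers is a tuple of maps $\beta_j:(O^j)^+\to B_j$, which we regard as a single map on $(O^h)^+$. By the definition of $X^h_L$ and Remark 2, this map avoids $X_L^h$ iff the following hold:

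* the leader loses on the outcome;
* every follower outside $L$ wins on the outcome;
* no follower in $L$ can win against the strategies of the others.

Such a profile is a 0-NE in which the leader loses. Conversely, a 0-NE in which the leader loses satisfies the three conditions, with $L$ its set of losing followers.

Now apply Lemma 10 for $j=h,\dots,2$, taking for $\alpha$ the tuple $(\beta_1,\dots,\beta_{j-1})$. At each step, the pair $(\beta_{j-1},\varphi)$ ranges over all maps $(O^{j-1})^+\to C_{j-1}$. Hence some profile avoids $X_L^h$ iff some map $(O^1)^+\to C_1$ avoids $X^1_L$, that is, iff Adam wins $\mathcal P(M_L)[\sigma_0]$. ∎

### 4.1 Correctness

**Proposition 15.** *If Eve wins $\mathcal H[\sigma_0]$, then $\sigma_0$ is a solution.*

*Proof.* Suppose that $\sigma_0$ is not a solution. For $n\ge3$, Adam wins by Lemma 14.

For $n=2$, Lemma 13 gives a play $\rho\notin\mathsf{Obj}_0$, compatible with $\sigma_0$, on which no losing follower has a good deviation. Adam plays the actions of $\rho$ and challenges the first proposal made for a follower who loses on $\rho$. This proposal is not a good deviation point, so he wins the ensuing punishment game by (F2). If Eve makes no such proposal, then $D_\infty$ contains only followers who win on $\rho$. Moreover $\mathsf{view}_{i'}(\rho)\notin V_i$ for each losing follower $i$. So (1) fails and Adam wins. ∎

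### 4.2 Completeness

**Proposition 16.** *If $\sigma_0$ is a solution, then Eve wins $\mathcal H[\sigma_0]$.*

*Proof.* For $n\ge3$ this follows from Lemma 14 and (F2).

Let $n=2$. Whether $(t,o)$ is a good deviation point depends only on the play up to $\bar a_t$. In round $t$, for each $i$, Eve proposes some $o$ such that $(t,o)$ is a good deviation point for $i$, whenever there is one. If challenged, she wins the punishment game. If she is never challenged, $D_\infty$ is the set of followers with a good deviation point on the resulting play, and (1) holds by Lemma 13. ∎

## 5 Computational Complexity

Let $\exp_0(m)=m$ and $\exp_{k+1}(m)=2^{\exp_k(m)}$. A quantity is *$k$-exponential* if it is at most $\exp_k$ of a polynomial in the size of the game.

**Proposition 17.** *If $\preceq$ is nested and has height $h$, then NCRSP($\preceq$) is in $(h+1)$-ExpTime.*

*Proof.* For $n=2$ the automata $M_0,M_1,M_2$, and hence $\mathcal H$, have exponential size.

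For $n\ge3$, a downward induction on $j$ shows that the deterministic automaton for $X_L^j$ and the set $C_j$ both have $(h-j+1)$-exponential size. This uses (F1) and $|C_{j-1}|=|B_{j-1}|\cdot|C_j|^{|Q_j|}$. So $\mathcal H$ has $h$-exponential size. In both cases we conclude by Theorem 11 and Lemma 9.

The case $n=1$ is due to [11], and we include the argument for our model. By Remark 2, $\sigma_0$ fails to be a solution iff one of the following holds:

* some compatible play is in $\mathsf{Obj}_1\setminus\mathsf{Obj}_0$;
* no compatible play is in $\mathsf{Obj}_1$, and some compatible play is outside $\mathsf{Obj}_0$.

The existence of each kind of play is tested by an alternating tree automaton of polynomial size that guesses the play. These automata are closed under Boolean operations without blow-up, so (F3) applies. ∎

**Proposition 18.** *If $\preceq$ is nested and has height $h$, then NCRSP($\preceq$) is $(h+1)$-ExpTime-hard.*

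For $n=1$, give both agents the same observation and let the follower always win. The problem becomes that of solving a reachability game with imperfect information, which is ExpTime-hard [20].

The rest of the section treats $n\ge2$. We use nested counters in the style of [21, 18]. The new difficulty is that all checks must be made by deviating followers, and that a follower cannot be made to check his own strategy.

**The machine.** By [6], $(h+1)$-ExpTime is alternating $h$-exponential space. Fix such a machine and an input, and choose a polynomially large $m\ge2$ such that $\exp_h(m)$ exceeds the space used by at least 3. Put
$$N_{h+1}=m,\qquad N_j=N_{j+1}\cdot2^{N_{j+1}},\qquad N=N_1\ge\exp_h(m).$$
We assume that each configuration has two successors, possibly equal, indexed by a bit $d$. We also assume that branching steps change only the control state and that halting configurations loop.

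A configuration is a word of length $N$ that starts with an endmarker, and the head never visits its first or last cell. Each symbol of the $d$-successor is then given by a function $f(\gamma_{-},\gamma,\gamma_{+},d)$ of the three symbols around it. This function depends on $d$ only if $\gamma$ carries the control state, and it preserves the endmarker whatever its neighbours are.

**The roles.** We choose followers $k_1,\dots,k_h$ to operate *clocks*. If $n\ge3$ we take one from each class, in increasing order. If $n=2$ we take $k_1=1$. The *auditor* of clock 1 is a follower different from $k_1$ and, if $h\ge2$, from $k_2$. The auditor of every clock $j\ge2$ is $k_1$. Thus the auditor of clock $j$ is neither $k_j$ nor $k_{j+1}$.

**Streams and tests.** A *stream* is a sequence of symbols, one per round, numbered from 0. Each kind of stream has an *initial pattern* and, at each position $r$, a *prediction*.

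* The leader's stream consists of machine symbols $\gamma_r$. In each round the leader and $k_1$ also play one bit each, and the bit of $k_1$ is called *public*. Let $d_r$ be the leader's bit if $\gamma_r$ carries an existential state, and the public bit otherwise. The prediction is $f(\gamma_{r-1},\gamma_r,\gamma_{r+1},d_r)$, with $\gamma_{-1}$ arbitrary. The initial pattern is the initial configuration followed by infinitely many blanks.
* A clock's stream consists of bits $b_r$, each marked or unmarked. Let $r_0$ be the last marked position with $r_0\le r$, or $0$ if there is none. Let $\kappa_r=1$ if $b_{r_0}=\dots=b_{r-1}=1$, and $\kappa_r=0$ otherwise. The prediction is $b_r\oplus\kappa_r$, marked iff position $r$ is marked. The initial pattern is a marked $0$ followed by unmarked $0$'s. The clock *rings* at the first marked position $r>0$ with $\kappa_{r-1}=b_{r-1}=1$.

For $r<r'$, the *test* $[r,r']$ *passes* if the symbol at $r'$ equals the prediction at $r$ and, in case $r=0$, the symbols before $r'$ follow the initial pattern. A stream is *$\ell$-correct* if it passes all tests $[r,r+\ell]$.

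Given the bits of the leader and of $k_1$, the leader has a unique $N$-correct stream, which is the computation that these bits select. A clock has a unique $\ell$-correct stream. It counts cyclically in blocks of $\ell$ bits, least significant bit first, and rings at position $\ell\cdot2^\ell$.

**The game.** In a preliminary round, each auditor may call the *audit* of one of his clocks. If several audits are called, the one of least index is held. If an audit is held, its auditor may raise any of the *signals* $z_2,\dots,z_{h+1}$, in the preliminary round or later. A raised signal stays raised. Without an audit no signal is raised.

The leader's stream starts right after the preliminary round. Clock 1 starts in the first round in which $k_1$ sets a start flag. For $j\ge2$, clock $j$ starts in the round after $z_j$ is raised. For $j\le h$, the stream of clock $j$ is played by $k_j$ from that start on. Clock $h+1$ is built into the game structure and rings $m$ rounds after it starts.

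Every agent observes the last public bit. For $2\le j\le h$, Agent $i$ observes $z_j$ iff $k_j\preceq i$. Nothing else is observed, so the game conforms to $\preceq$. The followers have a common target, and the targets are as follows.

* If no audit is held, the leader's stream is tested from the start of clock 1 to its ring. The leader reaches his target if this test passes, or if he writes an accepting state before clock 1 starts. The followers lose.
* If the audit of clock $j$ is held, the leader reaches his target at once. If clock $j+1$ starts no earlier than clock $j$, the stream of clock $j$ is tested from the start of clock $j+1$ to its ring. The followers reach their target iff this test is completed and fails.

Only one test is run. It needs a constant number of symbols, a pointer into the initial pattern and a counter up to $m$. Hence the game has polynomial size.

**Lemma 19.** *Consider a 0-NE in which no audit is called. If clock 1 starts on its outcome, then it rings exactly $N$ rounds later.*

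*Proof.* All followers lose on the outcome, so no unilateral deviation makes an audit fail. Fix the public bits to be those of the outcome. The stream of clock $j\le h$ then depends only on the times at which $z_2,\dots,z_j$ are raised. Call clock $j$ *accurate* if, for all such times, it rings $N_j$ rounds after starting, whenever it starts. Clock $h+1$ is accurate by construction.

Suppose that clock $j+1$ is accurate. Fix times for $z_2,\dots,z_j$ such that clock $j$ starts in some round $t$, and let $r\ge0$. The auditor of clock $j$ can call its audit, raise $z_2,\dots,z_j$ at these times, and start clock $j+1$ in round $t+r$. He can also keep the public bits unchanged. If he is $k_1$, he replays them. Otherwise $k_1$ replays them by himself, since he observes nothing but his own public bits.

Both $k_j$ and, if $j<h$, $k_{j+1}$ keep their strategies. The stream of clock $j$ does not depend on $r$, because $k_j$ does not see $z_{j+1}$. The test performed is $[r,r+N_{j+1}]$, and it must pass. As $r$ is arbitrary, the stream is $N_{j+1}$-correct and rings at $N_j$. So clock $j$ is accurate, and the lemma follows by induction. ∎

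*Proof of Proposition 18.* Suppose that the machine accepts. The leader sees the public bits, so he can write the $N$-correct stream while choosing his own bits so as to reach an accepting state. Consider a 0-NE with this strategy. If an audit is called, the leader wins. Otherwise, if clock 1 starts, the test has length $N$ by Lemma 19 and passes. If clock 1 never starts, the leader eventually writes an accepting state. So this strategy is a solution.

Suppose that the machine does not accept, and fix $\sigma_0$. Choose the public bits round by round, following a winning strategy of the universal player of the machine. Then the $N$-correct stream contains no accepting state. If the leader writes this stream, $k_1$ never starts his clock. Otherwise, let $r^*$ be the first position where the leader departs from it, and let $k_1$ start his clock in round $\max(0,r^*-N)$. Every $k_j$ plays the $N_{j+1}$-correct stream from the start of his clock, and nobody calls an audit.

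The leader writes no accepting state before clock 1 starts, and the test fails if it is run. So the leader loses. A deviating follower can only call the audit of a clock $j$ of which he is the auditor. Clocks $j$ and $j+1$ then remain correct, and the test does not fail. The profile is therefore a 0-NE, and $\sigma_0$ is not a solution. ∎

## 6 Undecidability

If $\preceq$ is not nested, then either $n\ge2$ and $0\not\preceq j$ for some follower $j$, or $n\ge3$ and two followers are incomparable. We treat the two cases in turn. Agents not mentioned in a construction have a single action, and followers not mentioned have an empty target.

### 6.1 A follower who is not above the leader

**Proposition 20.** *If $n\ge2$ and $0\not\preceq j$ for some follower $j$, then NCRSP($\preceq$) is undecidable. In particular, the NCRSP is undecidable for three agents with reachability objectives, when one follower is blind and the two other agents are perfectly informed.*

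A *program* has finite sets $\mathsf{Loc}$ of locations, $C$ of counters and $\mathsf{Tr}$ of transitions $(\ell,\mathit{op},\ell')$. There are three kinds of operations:

* $\mathsf{inc}(c)$ adds 1 to $c$;
* $\mathsf{reset}(c)$ sets $c$ to 0;
* $\mathsf{move}(c,c')$ requires $c\ge1$ and transfers one unit from $c$ to a different counter $c'$.

Runs start in a location $\ell_0$ with all counters at 0. In a *lossy* run the counters may also decrease after each step. A run is *live* if it is infinite and leaves $\ell_0$. The next lemma is the budget construction of Mayr [16].

**Lemma 21.** *From a two-counter machine one can compute a program with the following properties. A single transition $\mathsf{go}$ leads from $\ell_0$ to another location. If the machine halts, the program has a live run without losses. If the program has a live lossy run, the machine halts.*

*Proof.* Add two counters $\mathsf{bud}$ and $\mathsf{used}$ to the counters $c_1,c_2$ of the machine. The location $\ell_0$ has a loop $\mathsf{inc}(\mathsf{bud})$, and $\mathsf{go}$ performs $\mathsf{reset}(\mathsf{used})$ and leads to the first instruction.

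Each non-halting instruction begins with $\mathsf{move}(\mathsf{bud},\mathsf{used})$. An increment of $c$ is then simulated by $\mathsf{move}(\mathsf{bud},c)$, a decrement by $\mathsf{move}(c,\mathsf{used})$, and a successful zero test by $\mathsf{reset}(c)$. The halting location has loops $\mathsf{move}(c,\mathsf{bud})$ for $c\in\{c_1,c_2,\mathsf{used}\}$. It also has a path that resets these three counters and returns to the first instruction.

If the machine halts in $k$ steps, raise $\mathsf{bud}$ to $2k$. Then simulate the machine, move everything back to $\mathsf{bud}$, and repeat forever.

Conversely, consider a live lossy run. After $\mathsf{go}$, the sum of the counters never increases, so it is eventually constant. From then on nothing is lost and only empty counters are reset. The run cannot avoid the halting location forever, because $\mathsf{bud}$ would be exhausted. It cannot stay there forever, because the loops decrease $c_1+c_2+\mathsf{used}$. So it restarts infinitely often, and a late enough restart is followed by a faithful halting computation from zero. ∎

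**The game.** Assume $j=2$. The agents $i$ with $0\preceq i$ are perfectly informed and the others are blind. This conforms to $\preceq$, and Follower 2 is blind. The information of Follower 1 will play no role. The actions are
$$\mathsf{Act}_0=\mathsf{Tr}\cup\{\mathsf{pay}\},\qquad\mathsf{Act}_1=\{0,1\},\qquad\mathsf{Act}_2=\mathsf{Tr}\cup C\cup\{\mathsf{quit}\}.$$
The states are $s_0$, $\mathsf{wait}$, the locations, the counters, and four sinks $\top,\bot,\mathsf{done},\mathsf{out}$. Let $(x,u,e)$ be the action profile.

* From $s_0$, go to $\top$ if $e=\mathsf{quit}$. Otherwise go to $\ell_0$ if $u=0$, and to $\mathsf{wait}$ if $u=1$.
* From $\mathsf{wait}$, go to $\mathsf{done}$ if $e=\mathsf{go}$, and stay otherwise.
* From a location $\ell$, go to $\bot$ unless $x$ is a transition $(\ell,\mathit{op},\ell')$. If it is one, there are three cases.
  * If $e=x$, go to $\ell'$, except that when $\mathit{op}$ adds a unit to a counter $c'$ and $u=1$, go to $c'$.
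  * If $\mathit{op}=\mathsf{move}(c,c')$ and $e=c$, go to $\bot$.
  * In all other cases, go to $\top$.
* From a counter $c$, if $x=\mathsf{pay}$, go to $\top$ if $e=c$ and to $\mathsf{out}$ otherwise. If $x\neq\mathsf{pay}$, go to $\mathsf{out}$ if $e$ is a transition performing $\mathsf{reset}(c)$, and stay otherwise.

The targets are $T_0=\{\top,\mathsf{done}\}$, $T_1=\{\top\}$ and $T_2=\{\top,\bot,\mathsf{wait}\}$.

A strategy of Follower 2 is a word $w=w_0w_1\cdots$ over $\mathsf{Act}_2$. Let $\mathsf{Out}(\sigma_0,w)$ be the set of plays compatible with $\sigma_0$ and $w$.

**Lemma 22.** *The strategy $\sigma_0$ is a solution iff, for every $w$, either some play of $\mathsf{Out}(\sigma_0,w)$ reaches $\top$, or every play of $\mathsf{Out}(\sigma_0,w)$ that visits $T_2$ visits $T_0$.*

*Proof.* Consider a 0-NE in which the leader loses and Follower 2 plays $w$. Its outcome visits $T_2$, because Follower 2 could win by quitting. Follower 1 loses, since $T_1\subseteq T_0$. By Remark 2, no play of $\mathsf{Out}(\sigma_0,w)$ reaches $\top$. So both alternatives fail.

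Conversely, if both fail for $w$, let Follower 1 replay a play that visits $T_2$ but not $T_0$. Follower 2 wins and Follower 1 cannot win. This is a 0-NE in which the leader loses. ∎

*Proof of Proposition 20.* We show that there is a solution iff the machine halts.

For $t\ge1$, call *tokens* at time $t$ the state sequences $s_0\cdots s_t$ of the plays in $\mathsf{Out}(\sigma_0,w)$. They depend only on $w_0,\dots,w_{t-1}$ and on the leader's choices before round $t$. The leader can play differently on different tokens. The tokens *encode* a configuration $(\ell,\nu)$ if:

* none of them is in $\top$ or $\bot$;
* exactly one, the *control token*, is in a location, namely $\ell$;
* exactly $\nu(c)$ of them are in each counter $c$.

If $w_0\ne\mathsf{quit}$, the tokens at time 1 encode the initial configuration.

Suppose that the tokens at time $t$ encode $(\ell,\nu)$, that the leader plays a transition $\delta$ with source $\ell$ on the control token, and that $w_t=\delta$. Then the control token follows $\delta$, and it creates one new token in the counter that $\delta$ increases, if any. The tokens that pay, and those in a counter that $\delta$ resets, go to $\mathsf{out}$. The other tokens in counters stay where they are. We refer to this as a *simulation step*.

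*Assume that the machine halts.* Let $\delta_1\delta_2\cdots$ be a live run without losses. In round $t$ the leader plays $\delta_t$ on every history ending in a location. If $\delta_t$ performs $\mathsf{move}(c,c')$, he pays on one token in $c$, chosen among the tokens obtained when $w_0\neq\mathsf{quit}$ and $w_1\cdots w_{t-1}=\delta_1\cdots\delta_{t-1}$. He pays nowhere else. By induction on simulation steps, these tokens encode the configurations of the run, so the token he needs exists.

We check the condition of Lemma 22. If $w_0=\mathsf{quit}$, then $\top$ is reached. If $w_0\neq\mathsf{quit}$ and $w_t=\delta_t$ for all $t\ge1$, then no play reaches $\bot$ and every play through $\mathsf{wait}$ reaches $\mathsf{done}$. Otherwise, take the first $t\ge1$ with $w_t\ne\delta_t$. The control token goes to $\top$, unless $\delta_t$ performs $\mathsf{move}(c,c')$ and $w_t=c$. In that case the paying token goes to $\top$. So the strategy is a solution.

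*Assume that $\sigma_0$ is a solution.* We build $w$ and a lossy run together, starting with any $w_0\ne\mathsf{quit}$. Suppose that the tokens at time $t$ encode $(\ell,\nu)$, and let $\delta$ be the leader's action on the control token. We claim that $\delta$ is a transition with source $\ell$ and that, if it performs $\mathsf{move}(c,c')$, some token in $c$ pays.

If the first assertion fails, put $w_t=\mathsf{go}$. If the second fails, put $w_t=c$. In both cases the control token goes to $\bot$ and no token goes to $\top$. Continue $w$ with $\mathsf{go}$ forever. No token is left in a location and no counter name is played again, so $\top$ is never reached. But a play reaching $\bot$ visits $T_2$ and not $T_0$. This contradicts Lemma 22 and proves the claim.

Now put $w_t=\delta$. By the claim, $\delta$ is enabled in $(\ell,\nu)$, and after the simulation step the tokens encode a lossy $\delta$-successor. We obtain an infinite lossy run and a word $w$ for which $\top$ is never reached. By Lemma 22, the plays through $\mathsf{wait}$ reach $\mathsf{done}$. So the run takes $\mathsf{go}$ and is live, and the machine halts by Lemma 21. ∎

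### 6.2 Two incomparable followers

The remaining case uses the classical argument for distributed games [18], in its domino form [3]. Undecidability for three followers is due to [11]. We need it for each architecture.

**Proposition 23.** *If $n\ge3$ and two followers are incomparable, then NCRSP($\preceq$) is undecidable.*

*Proof.* Let these followers be 1 and 2. We reduce from the problem of tiling $\mathbb N^2$ with given horizontal and vertical constraints, which is undecidable [1].

In each round, Follower 3 writes a letter of $\{a,b,\#\}$ on each of two channels. Agent $i$ observes channel $j\in\{1,2\}$ iff $j\preceq i$, and observes nothing else. This conforms to $\preceq$, and each of Followers 1 and 2 sees only his own channel. They play tiles, and the *answer* of Follower $j$ is the tile he plays just after the first $\#$ on his channel.

A finite automaton in the state checks whether the two channels begin with $a^xb^y\#$ and $a^{x'}b^{y'}\#$, where $(x',y')$ is $(x,y)$, $(x+1,y)$ or $(x,y+1)$. If so, it checks that the two answers are, respectively, equal, horizontally compatible or vertically compatible. A violation leads to the common target of the leader and Follower 3. Followers 1 and 2 have empty targets.

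A 0-NE in which the leader loses exists iff Followers 1 and 2 have strategies under which no violation can occur. Their answers define two maps from $\mathbb N^2$ to tiles. No violation can occur iff these maps are equal and form a tiling. So there is a solution iff there is no tiling. ∎

Theorem 7 follows from Propositions 17, 18, 20 and 23, together with Remark 4.

## 7 Conclusions

The decidability of the NCRSP under imperfect information is governed by the agents who remain when one follower deviates. With two followers, each punishment involves only one of them. Deviations can then be certified separately, and the relative information of the followers is irrelevant. A third follower can test any two others against each other. From then on each level of information costs one exponential, and incomparable observations lead to undecidability.

Our classification concerns pure strategies with unrestricted memory. In the proof of Proposition 20, the leader's strategy relies on telling apart histories that a follower confuses. It would be interesting to know which restrictions on this ability, or on the objectives, restore decidability for a leader who is better informed than his environment.
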